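\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Embedding Hilbert categories:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\field}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\inprod}[2]{\langle #1\,|\,#2 \rangle}
\newcommand{\Hilb}{\cat{Hilb}}
\newcommand{\preHilb}{\cat{preHilb}}
\newcommand{\hF}{\widehat{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
  We revisit Heunen's embedding theorem for Hilbert categories. With
  the usual complex Hilbert spaces as target, the theorem is false: an
  ultrapower of the category of finite-dimensional Hilbert spaces
  satisfies its hypotheses, but has no faithful product-preserving
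  functor to Hilbert spaces. We give a short proof of the version in
  which the complex field may be replaced by an abstractly isomorphic
  field with its own conjugation and order. That version needs no
  additional hypothesis. The same construction yields necessary and
  sufficient conditions for a dagger-preserving embedding into the
  usual Hilbert spaces.
\end{abstract}

\section{Introduction}

An embedding theorem justifies a list of axioms by placing each model
inside the category that inspired them. Mitchell's theorem does this
for Abelian categories and modules~\cite{mitchell}. Heunen proposed
axioms meant to do the same for the category $\Hilb$ of complex
Hilbert spaces and continuous linear maps. His main
result~\cite[Theorem~4]{heunen} is the following claim.
\begin{itemize}
  \item[$(\ast)$] If $\cat{H}$ is a locally small Hilbert category and
    its monoidal unit is a simple generator, then there is a faithful,
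    weakly monoidal functor $\cat{H} \to \Hilb$ that preserves finite
    limits and colimits, and preserves adjoints up to an isomorphism
    of the base field.
\end{itemize}
Our aim is a simpler proof. We cannot prove $(\ast)$ as it stands,
because it is false. We prove the following instead.
\begin{enumerate}
  \item The conclusions of $(\ast)$ hold, with adjoints preserved
    exactly, for Hilbert spaces over a suitable field $K=R(i)$, where
    $R$ is real closed and $K$ is isomorphic to $\field{C}$
    (Theorem~\ref{thm:main}).
  \item For the usual $\Hilb$, the claim fails even if one asks only
    for a faithful functor preserving finite products
    (Theorem~\ref{thm:counter}). So no reading of the clause about
    adjoints can save it.
  \item A dagger-preserving embedding into the usual $\Hilb$ that
    preserves finite products exists precisely when the scalars map
    positively to $\field{C}$. One that preserves all finite (co)limits
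    and sends the unit to $\field{C}$ exists precisely when, in
    addition, the map can be chosen so that epimorphisms have dense
    range (Theorem~\ref{thm:completion}).
\end{enumerate}
The first item is $(\ast)$ with a generous reading of ``up to an
isomorphism of the base field'', and this reading has a price. The
isomorphism $K \cong \field{C}$ respects neither conjugation nor
topology. Completeness over our $K$ holds for a trivial reason.
Finally, the monoidal structure maps are isometries that may lack
adjoints, which Subsection~\ref{subsec:adjoints} shows to be
unavoidable.

The argument of~\cite{heunen} breaks down when it extends scalars.
That step requires a homomorphism that respects the involution, but is
applied to an embedding into $\field{C}$ that need not do so. The
argument also asserts without proof that completion preserves kernels;
see Subsection~\ref{subsec:density}. We know of no earlier record of
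the failure of $(\ast)$, and of no other proposed proof.

Our construction follows Heunen's plan of applying $\cat{H}(I,-)$ and
then extending scalars. The difference is that we order the scalars
first and choose the new field to fit the order. We also obtain the
scalar field directly from the axioms. This removes the need for
Hilbert semimodules and their tensor products, for factorisation
systems, and for the structure theory of semifields.

Several ingredients come from other work. Vicary~\cite{vicary} showed
that dagger equalisers make the dagger nondegenerate, and that the
scalars embed in an involutive field whose fixed field is orderable.
Inverses of scalars come from Schur's argument, as
in~\cite{heunen,lacktobin}. Di Meglio~\cite{dimeglio} derives
subtraction from the diagonal being a kernel, and orders endomorphisms
by the elements $x^\dag x$; we use both ideas. The category in our
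counterexample is a variant of the nonstandard one of Gogioso and
Genovese~\cite{gogiosogenovese}, and the estimate we apply to it is
Wielandt's~\cite{wielandt}. Heunen and Kornell~\cite{heunenkornell} and
Lack and Tobin~\cite{lacktobin} characterise $\Hilb$ using a further
axiom on directed colimits. Our counterexample does not affect their
theorems.

Section~\ref{sec:axioms} fixes terminology. The short proof occupies
Section~\ref{sec:scalars}, which orders the scalars, and
Section~\ref{sec:extension}, which builds the embedding.
Section~\ref{sec:counter} contains the counterexample and depends only
on the definitions. Section~\ref{sec:completion} treats the usual
Hilbert spaces, and Section~\ref{sec:conclusion} discusses two
remaining points. No result of~\cite{heunen} is assumed.

\section{Hilbert categories and Hilbert spaces}
\label{sec:axioms}

A \emph{dagger} is a contravariant involutive endofunctor $\dag$ that
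fixes objects, and a \emph{dagger functor} is a functor commuting with
daggers. A \emph{dagger mono} is a morphism $m$ with $m^\dag m=\id$.
Equalisers and kernels are called dagger when they are dagger monos,
and biproducts when their injections are the daggers of their
projections.

\begin{definition}[\cite{heunen}]
  A \emph{pre-Hilbert category} is a dagger category with finite dagger
  biproducts and dagger equalisers, in which all dagger monos are
  kernels, together with a symmetric monoidal structure $(\otimes,I)$
  that commutes with $\dag$ and has unitary coherence isomorphisms.

  It is a \emph{Hilbert category} if each $f\colon X \to Y$ has a
  \emph{bound}: a morphism $M \colon I \to I$ such that for each
  $x \colon I \to X$ there is a $y \colon I \to Z$ with
  \[
    x^\dag f^\dag f x + y^\dag y = M^\dag x^\dag x M .
  \]
\end{definition}

Read literally, the definition in~\cite{heunen} requires $Z=I$. Our
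positive results allow any $Z$, and our counterexample has $Z=I$.

Write $S=\cat{H}(I,I)$ for the \emph{scalars}, and call morphisms
$I \to X$ \emph{vectors}. The unit $I$ is a \emph{generator} if vectors
distinguish parallel morphisms. It is \emph{simple} if its only
subobjects are $0$ and $I$, and $|S| \leq 2^{\aleph_0}$. From now on
$\cat{H}$ is a locally small pre-Hilbert category whose unit is a
simple generator. We assume $1 \neq 0$ in $S$. Otherwise all parallel
morphisms agree, and sending every object to the zero space is an
embedding.

We use two standard facts. First, biproducts provide an addition of
morphisms, which is preserved by composition, by $\dag$, and by any
functor preserving finite products. Second, scalars commute, and the
unitor $\lambda\colon I \otimes I \to I$ identifies $s \otimes t$ with
$st$~\cite{kellylaplaza}. Hence the vectors
$x \boxtimes y = (x \otimes y)\lambda^{-1}$ satisfy
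\begin{equation}
\label{eq:product}
  (x \boxtimes y)^\dag (x' \boxtimes y') = (x^\dag x')(y^\dag y').
\end{equation}

Now let $R$ be a real closed field, and let $K=R(i)$ carry its
conjugation over $R$. A positive definite Hermitian form on a
$K$-vector space gives an $R$-valued norm. We define bounded maps,
Cauchy sequences and convergence as usual, with all constants in $R$.
Let $\preHilb_K$ be the dagger category of these spaces and adjointable
linear maps. Let $\Hilb_K$ be its subcategory of spaces in which every
Cauchy sequence converges, and bounded adjointable maps. It is closed
under adjoints by the Cauchy--Schwarz inequality, and
$\Hilb_{\field{C}}=\Hilb$.

We call a functor $F$ from $\cat{H}$ to either category \emph{weakly
monoidal} if it comes with a unitary $K \to FI$ and natural linear
isometries
\[
  \varphi \colon FX \otimes_K FY \to F(X \otimes Y)
\]
satisfying the usual associativity, unit and symmetry equations. When
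the target is $\Hilb$, the maps $\varphi$ extend to the Hilbert tensor
product and make $F$ lax symmetric monoidal in the ordinary sense.

\section{Ordering the scalars}
\label{sec:scalars}

This section shows that $S$ is a field, and maps it into a field
$R(i)$ in a way that makes every $x^\dag x$ nonnegative.

\begin{lemma}
\label{lem:field}
  If $f^\dag f=0$ in $\cat{H}$, then $f=0$. Moreover, $S$ is a field.
\end{lemma}
\begin{proof}
  If $f^\dag f=0$, then $f$ factors through the dagger kernel $k$ of
  $f^\dag$, so $f = kk^\dag f = k(f^\dag k)^\dag = 0$.

  Let $s$ be a nonzero scalar. If $us=vs$, then $s$ factors through the
  equaliser of $u$ and $v$. That subobject of $I$ is therefore nonzero,
  so it is all of $I$, and $u=v$. Thus $s$ is epic. So is $s^\dag$,
  whence $s$ is monic. As a nonzero subobject of $I$, it is invertible.

  The dagger equaliser of the two projections $I \oplus I \to I$ is the
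  kernel of some $[a,b] \colon I \oplus I \to Y$. The diagonal factors
  through it, so $a+b=0$. The first injection does not, so $a \neq 0$.
  Hence $a^\dag a$ is invertible, and $1+(a^\dag a)^{-1}a^\dag b=0$.
  So $1$ has a negative.
\end{proof}

Each $\cat{H}(I,X)$ is now an $S$-vector space under precomposition,
with Hermitian form $x^\dag y$. Let $S_0=\{s \in S \mid s^\dag=s\}$.

\begin{definition}
  Let $R$ be real closed. A field homomorphism
  $\sigma \colon S \to R(i)$ is \emph{positive} if
  $\sigma(s^\dag)=\overline{\sigma(s)}$ for all scalars $s$, and
  $\sigma(x^\dag x) \geq 0$ for all vectors $x$.
\end{definition}

We need the following part of Artin--Schreier
theory~\cite[Chapter~1]{bcr}. If a subset of a field contains all
squares, is closed under sums and products, and omits $-1$, then some
field ordering makes all its elements nonnegative. Every ordered field
has a real closed algebraic extension that extends its order. If $R$
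is real closed, then $R(i)$ is algebraically closed.

\begin{lemma}
\label{lem:order}
  The field $S_0$ has an ordering in which $x^\dag x \geq 0$ for all
  vectors $x$. Every embedding of this ordered field in a real closed
  field $R$ extends to a positive homomorphism $S \to R(i)$.
\end{lemma}
\begin{proof}
  Let $P \subseteq S_0$ be the set of all $x^\dag x$. It contains the
  squares of $S_0$, and is closed under products
  by~\eqref{eq:product}. It is closed under sums, because the vector
  $(x,y) \colon I \to X \oplus Y$ has
  $(x,y)^\dag(x,y) = x^\dag x + y^\dag y$. It omits $-1$, because
  $1+x^\dag x = (1,x)^\dag(1,x) \neq 0$ by Lemma~\ref{lem:field}. This
  gives the ordering. In particular, $S$ has characteristic zero.

  If $S=S_0$ there is nothing to extend. Otherwise pick
  $\theta = s-s^\dag \neq 0$. Then $\theta^\dag=-\theta$, so
  $S=S_0 \oplus S_0\theta$ and $\theta^2=-\theta^\dag\theta$, with
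  $\theta^\dag\theta \in P$. Send $\theta$ to
  $i\sqrt{\theta^\dag\theta}$.
\end{proof}

\begin{lemma}
\label{lem:large}
  Every ordered field of cardinality at most $2^{\aleph_0}$ embeds, as
  an ordered field, in a real closed field $R$ such that
  $R(i) \cong \field{C}$ as fields and every sequence of positive
  elements of $R$ has a positive lower bound.
\end{lemma}
\begin{proof}
  Let $R$ be the ultrapower of the real closure along a nonprincipal
  ultrafilter on $\field{N}$. It is real closed by \L o\'s's theorem
  that ultrapowers preserve first-order
  sentences~\cite{changkeisler}. It has at most
  $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$ elements, and the sequences
  $(\lfloor nr \rfloor)_n$ for $r \in \field{R}$ give that many. By
  Steinitz's theorem, an algebraically closed field of characteristic
  zero and this cardinality is isomorphic to
  $\field{C}$~\cite{changkeisler}. Finally, positive elements
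  $\varepsilon_1,\varepsilon_2,\ldots$, represented by sequences
  $(\varepsilon_{k,n})_n$ of positive terms, are bounded below by
  $(\min_{k \leq n}\varepsilon_{k,n})_n$.
\end{proof}

\section{Extending the scalars}
\label{sec:extension}

Fix any real closed field $R$ and a positive homomorphism
$\sigma \colon S \to K=R(i)$. The embedding is the functor
\[
  F_\sigma = \cat{H}(I,-) \otimes_S K .
\]
A Hermitian form $b$ on an $S$-vector space $W$ extends to a Hermitian
form on $W \otimes_S K$ by
$b_K(v \otimes \alpha, w \otimes \beta)
 = \overline{\alpha}\,\sigma(b(v,w))\,\beta$.

\begin{lemma}
\label{lem:positive}
  If $\sigma(b(w,w)) \geq 0$ for all $w \in W$, then $b_K$ is positive
  semidefinite. If also $b(w,w) \neq 0$ for $w \neq 0$, then $b_K$ is
  positive definite.
\end{lemma}
\begin{proof}
  Any $z \in W \otimes_S K$ lies in $W_0 \otimes_S K$ for a
  finite-dimensional $W_0 \subseteq W$. As the characteristic is not
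  two, $W_0$ has a $b$-orthogonal basis $(w_j)$. Writing
  $z=\sum_j w_j \otimes \alpha_j$ gives
  $b_K(z,z)=\sum_j |\alpha_j|^2\sigma(b(w_j,w_j))$.
\end{proof}

\begin{proposition}
\label{prop:extension}
  $F_\sigma$ is a faithful, weakly monoidal dagger functor
  $\cat{H} \to \preHilb_K$ that preserves finite limits and colimits.
  If $M$ bounds $f$, then $|\sigma(M)|$ bounds $F_\sigma f$.
\end{proposition}
\begin{proof}
  Write $F=F_\sigma$. By Lemmas~\ref{lem:field}
  and~\ref{lem:positive}, the form $x^\dag y$ extends to an inner
  product on $FX$. The identity $(fx)^\dag y = x^\dag(f^\dag y)$ shows
  that $F(f^\dag)$ is adjoint to $Ff$. The functor is faithful because
  $I$ is a generator and $x \mapsto x \otimes 1$ is injective. For the
  bound, apply Lemma~\ref{lem:positive} to
  $b(x,x')=M^\dag x^\dag x' M - x^\dag f^\dag f x'$.

  Being additive, $F$ preserves finite biproducts. Let $e$ be a dagger
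  equaliser of $f$ and $g$. The functors $\cat{H}(I,-)$ and
  $-\otimes_S K$ preserve equalisers, so the range of the isometry $Fe$
  is the null space of $Ff-Fg$. Any $h$ that equalises $Ff$ and $Fg$
  therefore factors uniquely through $Fe$, by the morphism
  $(Fe)^\dag h$. So $F$ preserves finite limits. As a dagger functor,
  it also preserves finite colimits.

  By~\eqref{eq:product}, the vector
  \[
    (xs+x') \boxtimes y - (x \boxtimes y)s - x' \boxtimes y
  \]
  is orthogonal to every $u \boxtimes v$. It is thus orthogonal to
  itself, and vanishes by Lemma~\ref{lem:field}. The same argument
  applies in the second variable, so $\boxtimes$ is $S$-bilinear. It
  induces $\varphi \colon FX \otimes_K FY \to F(X \otimes Y)$, which is
  isometric by~\eqref{eq:product}, and natural because
  $(f \otimes g)(x \boxtimes y)=fx \boxtimes gy$. Also
  $FI=S \otimes_S K \cong K$ unitarily. It suffices to check coherence
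  on vectors of $\cat{H}$, since these span. There it says that the
  associator, symmetry and unitors act by
  \[
    (x \boxtimes y) \boxtimes z \mapsto x \boxtimes (y \boxtimes z),
    \quad x \boxtimes y \mapsto y \boxtimes x,
    \quad 1 \boxtimes x \mapsto x,
    \quad x \boxtimes 1 \mapsto x,
  \]
  which follows from their naturality and the coherence theorem.
\end{proof}

\begin{theorem}
\label{thm:main}
  Let $\cat{H}$ be a locally small pre-Hilbert category whose unit is a
  simple generator. There are a real closed field $R$, with $K=R(i)$
  isomorphic to $\field{C}$ as a field, and a faithful, weakly monoidal
  dagger functor $\cat{H} \to \preHilb_K$ that preserves finite limits
  and colimits. If $\cat{H}$ is a Hilbert category, the same holds with
  $\Hilb_K$ in place of $\preHilb_K$.
\end{theorem}
\begin{proof}
  Lemmas~\ref{lem:order} and~\ref{lem:large} provide $R$ and $\sigma$,
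  and Proposition~\ref{prop:extension} gives the first claim.

  The nonzero distances between the terms of a sequence in
  $F_\sigma X$ have a positive lower bound in $R$. So every Cauchy
  sequence is eventually constant, and converges. If $\cat{H}$ is a
  Hilbert category, each $F_\sigma f$ is bounded, so $F_\sigma$ lands
  in $\Hilb_K$. It preserves finite limits and colimits there too,
  because the factorisation $(F_\sigma e)^\dag h$ above is bounded when
  $h$ is.
\end{proof}

\section{A counterexample}
\label{sec:counter}

We now show that the usual Hilbert spaces cannot serve as the target
in Theorem~\ref{thm:main}. Fix a nonprincipal ultrafilter on the
positive integers, and say ``almost all'' for its members. The objects
of the category $\cat{U}$ are the sequences $(X_n)$ of
finite-dimensional complex Hilbert spaces. Its morphisms are arbitrary
sequences $(f_n)$ of linear maps, two being identified when they agree
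for almost all $n$. Composition, $\dag$, $\oplus$ and $\otimes$ are
termwise, and $I$ is the constant sequence $\field{C}$.

\begin{proposition}
  $\cat{U}$ is a locally small Hilbert category, and its unit is a
  simple generator.
\end{proposition}
\begin{proof}
  Local smallness is clear. The axioms for the dagger, the biproducts
  and the tensor product are equations, and hold termwise. Given
  parallel $f$ and $g$, let $e_n$ be the inclusion of
  $\ker(f_n-g_n)$. Then $e$ is a dagger mono with $fe=ge$. If $fh=gh$,
  then $h_n=e_ne_n^\dag h_n$ for almost all $n$, so $e$ is an
  equaliser. A dagger mono $m$ is the kernel of $\id-mm^\dag$. The
  scalar $M=(\|f_n\|)$ bounds $f$: for a vector $x$, take the scalar
  $y$ with
  \[
    y_n=\bigl(\|f_n\|^2\|x_n\|^2-\|f_nx_n\|^2\bigr)^{1/2}.
  \]

  If $f \neq g$, then for almost all $n$ we can choose $x_n$ with
  $f_nx_n \neq g_nx_n$. So $I$ is a generator. If $m \colon X \to I$ is
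  monic, then almost all $m_n$ are injective, since otherwise we could
  choose a vector $x \neq 0$ with $mx=0$. Hence either almost all $X_n$
  are zero or almost all $m_n$ are invertible. So the only subobjects
  of $I$ are $0$ and $I$. Finally, the scalars form a quotient of
  $\field{C}^{\field{N}}$, which has cardinality $2^{\aleph_0}$.
\end{proof}

\begin{theorem}
\label{thm:counter}
  No functor $\cat{U} \to \Hilb$ that preserves finite products is
  faithful. In particular, $(\ast)$ is false.
\end{theorem}
\begin{proof}
  On $\field{C}^n$, with basis $e_1,\ldots,e_n$ and $e_{n+1}=0$, define
  \[
    a_ne_j=e_{j+1}, \qquad d_ne_j=je_j .
  \]
  The resulting endomorphisms of the object $(\field{C}^n)_n$ satisfy
  $da=ad+a$. For every $k$ we have $a^k \neq 0$, because
  $a_n^k \neq 0$ when $n>k$.

  A functor $G$ that preserves finite products is additive. So the
  bounded operators $A=Ga$ and $D=Gd$ satisfy $DA-AD=A$, and by
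  induction $DA^k-A^kD=kA^k$. Therefore
  \[
    k\,\|A^k\| \leq 2\,\|D\|\,\|A^k\| .
  \]
  For $k>2\|D\|$ this forces $G(a^k)=A^k=0=G(0)$.
\end{proof}

This proof assumes nothing about how $G$ treats adjoints, tensor
products or scalars. Twisting by an automorphism of $\field{C}$
therefore does not help.

\section{Completion}
\label{sec:completion}

It remains to decide which Hilbert categories do embed in the usual
$\Hilb$. In this section $\cat{H}$ is a Hilbert category. Note that all
its morphisms have negatives. Indeed, the endomorphism of
$X \cong X \otimes I$ given by $\id \otimes (-1)$ sends each vector $x$
to $-x$, so it is $-\id_X$ because $I$ is a generator.

\begin{theorem}
\label{thm:completion}
  Let $\cat{H}$ be a locally small Hilbert category whose unit is a
  nonzero simple generator.
  \begin{enumerate}
    \item[(a)] There is a faithful dagger functor
      $G \colon \cat{H} \to \Hilb$ preserving finite products if and
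      only if there is a positive $\sigma \colon S \to \field{C}$.
    \item[(b)] There is a faithful dagger functor
      $G \colon \cat{H} \to \Hilb$ preserving finite limits and
      colimits, with $\dim GI=1$, if and only if there is a positive
      $\sigma \colon S \to \field{C}$ such that $F_\sigma e$ has dense
      range for every epimorphism $e$.
  \end{enumerate}
  In both cases $G$ can be taken to be weakly monoidal.
\end{theorem}
\begin{proof}
  (a) Given $\sigma$, let $\hF X$ be the completion of $F_\sigma X$. By
  Proposition~\ref{prop:extension}, the maps $F_\sigma f$ and $\varphi$
  extend to the completions. The equations between them persist by
  continuity. So $\hF$ is a faithful, additive, weakly monoidal dagger
  functor with $\hF I \cong \field{C}$.

  Conversely, given $G$, the space $GI$ is nonzero by faithfulness. The
  operators $Gs$ for $s \in S$ generate a commutative unital
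  C*-algebra. Choose a character $\chi$ of it, and put
  $\sigma(s)=\chi(Gs)$. This is a unital ring homomorphism that
  respects the involution. It is positive because
  $G(x^\dag x)=(Gx)^\dag Gx$ is a positive operator.

  (b) Given $\sigma$, it suffices to show that the additive dagger
  functor $\hF$ preserves kernels. Let $k$ be a dagger kernel of $f$,
  and let $j$ be a dagger kernel of $k^\dag$. Then $\id-kk^\dag$
  factors through $j$, and $j^\dag k=0$. Hence $\id-kk^\dag=jj^\dag$,
  and $f=fjj^\dag$. The morphism $fj$ is monic, since $fju=0$ implies
  $ju=kk^\dag ju=0$ and so $u=0$. Thus $(fj)^\dag$ is epic, and
  $\hF(fj)$ is injective because its adjoint has dense range. Now
  $\hF(f)\xi=0$ implies $\hF(j^\dag)\xi=0$, and so
  $\xi=\hF(k)\hF(k^\dag)\xi$. Therefore the isometry $\hF k$ is a
  kernel of $\hF f$.

  Conversely, given $G$, choose a unit vector $u \in GI$. The
  homomorphism $\sigma$ from (a) satisfies $(Gs)u=\sigma(s)u$. So
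  $x \otimes \alpha \mapsto \alpha\,(Gx)u$ is well defined, preserves
  inner products, and extends to a natural isometry $\hF X \to GX$. If
  $e$ is epic, then $e^\dag$ is monic. Since $G$ preserves finite
  limits, $G(e^\dag)$ is monic, that is, injective. Its restriction
  $\hF(e^\dag)$ is then injective as well. Hence $\hF e$ has dense
  range, and so does $F_\sigma e$.
\end{proof}

A natural strengthening of the boundedness axiom guarantees the
condition in (a).

\begin{corollary}
  Suppose that every morphism of $\cat{H}$ has a bound of the form
  $1+\cdots+1$. Then there is a faithful, weakly monoidal dagger
  functor $\cat{H} \to \Hilb$ preserving finite biproducts. If each
  $\cat{H}(I,X)$ is finite-dimensional over $S$, it preserves all finite
  limits and colimits.
\end{corollary}
\begin{proof}
  Order $S_0$ as in Lemma~\ref{lem:order}. If the integer $n$ bounds
  $s \in S_0$, then taking $x=1$ gives $s^2 \leq n^2$. So $S_0$ is
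  Archimedean and embeds in $\field{R}$, and Lemma~\ref{lem:order}
  gives a positive $\sigma \colon S \to \field{C}$. If $e$ is epic, then
  $F_\sigma(e^\dag)$ is injective, so in finite dimension $F_\sigma e$
  is surjective. Apply Theorem~\ref{thm:completion}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We end with two comments on the limits of these results.

\subsection{Adjoints of the structure maps}
\label{subsec:adjoints}

The maps $\varphi$ in Theorem~\ref{thm:main} are continuous, but cannot
be required to be adjointable, even for $\cat{H}=\Hilb$. Let
$G \colon \Hilb \to \preHilb_K$ be any faithful, additive, weakly
monoidal dagger functor, and let $u \in GI$ be the image of $1 \in K$.
For the standard basis $(e_j)$ of $\ell^2$ and
$z=\sum_j 2^{-j}e_j \otimes e_j$, naturality and the unit law give
\[
  \inprod{(Gz)u}{\varphi((Ge_j)u \otimes (Ge_k)u)}
  = \delta_{jk}\,2^{-j}\inprod{u}{u}.
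\]
This matrix has infinite rank. If $\varphi$ had an adjoint, then
$\varphi^\dag((Gz)u)$ would be a finite sum of elementary tensors, and
the rank would be finite. The problem does not arise in
Theorem~\ref{thm:completion}, where the tensor product is completed.

\subsection{Density}
\label{subsec:density}

Completion of complex pre-Hilbert spaces does not preserve kernels in
general. Give $\field{C}[t]$ the inner product
$\int_0^1 \overline{p}q\,dt+\overline{p(0)}q(0)$. Multiplication by $t$
is bounded, self-adjoint and injective, yet it annihilates the second
summand of the completion $L^2[0,1] \oplus \field{C}$. We do not know
whether this behaviour can occur inside a Hilbert category. In other
words, the density condition of Theorem~\ref{thm:completion}(b) is
necessary, but we leave open whether it already follows from the
condition in~(a).

\end{document}
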